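\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}_{\rm c}}
\newcommand{\Tf}{\mathcal{T}_{\rm f}}
\newcommand{\Tb}{\bar{\mathcal{T}}}
\newcommand{\pb}{\bar p}
\newcommand{\cc}{c_{\rm c}}
\newcommand{\cf}{c_{\rm f}}

\begin{document}

\title{Staircase Water-Filling without Full Side Information: A Cube-Root Law for Energy Harvesting Communications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Staircase water-filling maximizes the throughput of an energy harvesting transmitter that has unlimited storage and full side information (SI) on its future channel gains and harvests. We remove the assumption of full SI and determine the worst-case cost of doing so. The SI may have arbitrary time-varying statistics, provided that the harvests are bounded, the channel gains have a bounded moment of order greater than two, and the memory is short. We prove that causal SI attains the expected staircase throughput over $K$ slots to within $O(K^{1/3})$ nats in total. This order is optimal. For a static channel with a smoothly increasing mean harvest, we find the exact leading constant. With a battery of size $B$ below a fixed fraction of the largest possible total harvest, the worst-case gap is of order $K/B^{2/3}$ in static channels and $K/B^{1/2}$ in fading channels.
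\end{abstract}

\section{Introduction}

A transmitter that runs on harvested energy cannot spend in one slot what arrives in a later one. Its best allocation therefore depends on future harvests and channel gains. When these are known and storage is unlimited, Ho and Zhang \cite[Theorem~3]{HZ} showed that the optimal allocation is water-filling, with a non-decreasing water level that rises only when the battery is empty. In practice, a transmitter may know the statistics of the coming day, but not its realization. For this case \cite{HZ} gives a dynamic program, and observes in simulations with independent and identically distributed (i.i.d.) data that little throughput is lost.

Later work has developed both settings. In \cite{Ozel,TY}, the non-causal solution is extended to finite batteries. In \cite{HN,SK}, causal policies for stationary environments are shown to lose $O(1/B)$ and $O(\log^2B/B^2)$ per slot, respectively, with a battery of size $B$. In \cite{SO,YC}, policies with guarantees for all i.i.d.\ harvests are obtained, and \cite{Wu} treats fading. In \cite{BUK}, causal policies for a finite horizon are derived from the non-causal water levels. In \cite{Vaze}, no constant competitive ratio is found to be possible for adversarial inputs. Regret bounds for related storage problems with i.i.d.\ inputs appear in \cite{CSM,AKK}. The closest results in spirit are \cite{LS,LN}, which compare causal and non-causal tracking of a driftless Brownian motion; under a one-sided constraint the cost is logarithmic in the horizon. We know of no tight bound on the gap for random environments with time-varying statistics, where the water level climbs a genuine staircase.

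In this work, we compare two kinds of side information (SI) over $K$ slots in such environments:
\begin{itemize}
\item \emph{causal SI}, where the law of the process and its values up to the present slot are known;
\item \emph{full SI}, where the whole realization is known before the first slot.
\end{itemize}

We obtain three results. First, with unlimited storage, causal SI loses only $O(K^{1/3})$ nats in total against staircase water-filling, and it reproduces the staircase rates slot by slot with average error $O(K^{-1/3})$. Neither stationarity nor a lower bound on the harvests or channel gains is needed. Second, for a static channel with smoothly increasing mean harvest, the gap is asymptotic to $0.8595\ldots\,JK^{1/3}$, where $J$ is an explicit integral. Third, we determine the effect of a finite battery. With the largest harvest per slot as the energy unit, the worst-case gaps are as follows, for fixed $\alpha>0$ and large $B$.
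\begin{center}
\begin{tabular}{l|cc}
 & $B\ge K$ & $B\le(1-\alpha)K$\\ \hline
static channel & $\Theta(K^{1/3})$ & $\Theta(K/B^{2/3})$\\
fading channel & $\Theta(K^{1/3})$ & $\Theta(K/B^{1/2})$
\end{tabular}
\end{center}
The main tool is a bound on the correlation between the causal water level and the noise in the SI. The exponent $1/3$ and the constants have known counterparts in monotone estimation \cite{PR} and in Brownian motion near a curved barrier \cite{FS,JLM}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:causal} describes the optimal causal policy. Sections~\ref{sec:inf} and~\ref{sec:fin} treat infinite and finite batteries. Section~\ref{sec:con} concludes. The longer proofs are in the appendices.

\section{System Model}\label{sec:model}

We use the slotted point-to-point model of \cite{HZ}, with slots $k=1,\dots,K$ and $K\ge2$.

\subsubsection{Mutual Information}
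Spending energy $T_k$ at signal-to-noise ratio (SNR) $\gamma_k\ge0$ yields $I(\gamma_k,T_k)=\ln(1+\gamma_kT_k)$ nats per symbol. The channel is static, or AWGN, if all $\gamma_k$ equal one constant $\gamma>0$.

\subsubsection{Battery Dynamics}
Let $H_k$ be the energy that becomes available at the start of slot $k$, so that $H_1$ is the initial charge. With battery size $B=B_{\max}\in[2,\infty]$ and $B_0=T_0=0$,
\begin{equation}\label{eq:batt}
B_k=\min\{B_{k-1}-T_{k-1}+H_k,\,B\},\qquad 0\le T_k\le B_k .
\end{equation}

\subsubsection{Channel and Harvest Dynamics}
Let $\F_k$ be generated by the states $(\gamma_i,H_i)$, $i\le k$, and be trivial for $k\le0$. Let $\psi(n)$ be the least number such that
\[
\big|\E[\zeta|\F_{k-n}]-\E\zeta\big|\le\psi(n)\,\E\zeta\quad\text{almost surely}
\]
for all $k$ and all bounded non-negative functions $\zeta$ of $(\gamma_k,H_k)$. It is non-increasing in $n$. We assume that, for some $s>2$ and finite $\Gamma,\Psi$,
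\begin{equation}\label{eq:ass}
0\le H_k\le1,\qquad \E\gamma_k^s\le\Gamma^s,\qquad \sum_{n\ge1}\psi(n)\le\Psi .
\end{equation}
The last condition holds for independent states. It also holds when the states are conditionally independent outputs of a finite irreducible aperiodic Markov chain, with arbitrary time-varying output laws. Rayleigh fading of bounded mean, nights without harvest and channel outages are all allowed. The SNR and the harvest may be correlated, and their law may depend on $K$ and $B$.

The letter $C$ denotes constants that may change from line to line. Unless stated otherwise, they depend only on $s,\Gamma,\Psi$. We also use
\[
h(r)=r-1-\ln r,\qquad F(r)=2\ln\frac{1+r}2,\qquad \chi(y)=\frac{y^2}{1+|y|}.
\]
The function $\chi$ is convex, with $\chi(y)\le|y|$ and $\chi(2y)\le4\chi(y)$. Since $r-1-F(r)=2h((1+r)/2)$, elementary calculus gives
\begin{equation}\label{eq:elem}
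F(r)\ge\ln r,\qquad h(r)\ge\tfrac12\chi(r-1),\qquad r-1-F(r)\ge\tfrac14\chi(r-1).
\end{equation}

\section{Causal Side Information}\label{sec:causal}

\subsection{Problem Statement}

Let $\Tc$ be the supremum of $\E\sum_kI(\gamma_k,T_k)$ subject to \eqref{eq:batt} when each $T_k$ is $\F_k$-measurable. Let $\Tf$ be the supremum when $T_k$ may depend on all states. We study the gap
\[
\G=\Tf-\Tc .
\]

For $0<A\le\infty$, let $\mathsf P(A)$ be the problem with \eqref{eq:batt} replaced by
\[
T_k\ge0,\qquad L_k\triangleq\sum_{i\le k}(H_i-T_i)\in[0,A].
\]
An allocation feasible for $\mathsf P(B-1)$ satisfies \eqref{eq:batt}. An allocation satisfying \eqref{eq:batt} becomes feasible for $\mathsf P(B)$, with no loss of throughput or causality, if each overflow is added to $T_k$. For $B\ge K$, the original problem is $\mathsf P(\infty)$.

Two reductions are used for upper bounds. First, for $\epsilon\le1\le P$ we may project each $\gamma_k$ onto $[\epsilon,P]$. Raising SNRs to $\epsilon$ adds at most $\epsilon K$ to any throughput, and lowering them to $P$ removes at most $\sum_k[\ln(\gamma_k/P)]^+$. So the original gap exceeds the new one by at most
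\begin{equation}\label{eq:clip}
K\epsilon+K\min\{(\Gamma/P)^s,(\Gamma/P)^2\}.
\end{equation}
Second, we may round the states down to a finite grid. A causal policy for the rounded states can be run on the true ones without loss, and the change in $\Tf$ vanishes with the mesh. Neither reduction increases $\psi$.

In the rest of this section, the SI therefore takes finitely many values and $0<\epsilon\le\gamma_k\le P$. For the AWGN channel we simply take $\epsilon=P=\gamma$.

\subsection{Optimal Solution}

We work with energy prices, which are reciprocals of water levels. Let
\[
\varphi(\gamma,p)=\max_{T\ge0}\{I(\gamma,T)-pT\},
\]
with maximizer $[1/p-1/\gamma]^+$. For an adapted positive process $p$, put $p_{K+1}=0$ and
\[
\delta_k=\E[p_{k+1}|\F_k]-p_k,\qquad U=\sum_k\E\delta_k^+,\qquad
\mathcal D_A(p)=\sum_k\E[\varphi(\gamma_k,p_k)+p_kH_k]+AU,
\]
where $\infty\cdot0=0$. For a deterministic sequence $\pb$ we write $\bar\delta_k$ and $\bar U$. Part~1 of the next lemma is the classical Euler equation of storage problems, see e.g.\ \cite{DL}.

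\begin{lemma}\label{lem:kkt}
\begin{enumerate}
\item There is an adapted $p$ with values in $(0,P]$ such that the optimal causal throughput of $\mathsf P(A)$ equals $\mathcal D_A(p)$ and is attained by $T_k=[1/p_k-1/\gamma_k]^+$. Moreover, $L_k=0$ if $\delta_k<0$, and $L_k=A$ if $\delta_k>0$.
\item There is a deterministic $\pb$ with values in $[\epsilon/(1+\epsilon),P]$ such that, with
\[
t_k=[1/\pb_k-1/\gamma_k]^+,\quad d_k=\E t_k,\quad e_k=\E H_k,\quad b_k=\sum_{i\le k}(e_i-d_i),
\]
we have $0\le b_k\le A$, with $b_k=0$ if $\bar\delta_k<0$ and $b_k=A$ if $\bar\delta_k>0$. Moreover, $\Tb\triangleq\sum_k\E I(\gamma_k,t_k)=\mathcal D_A(\pb)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For any adapted $p$ and any feasible causal allocation, summation by parts gives
\[
\sum_k\E[p_k(H_k-T_k)]=-\sum_k\E[L_k\delta_k]\ge-AU .
\]
So the throughput is at most $\mathcal D_A(p)$, with equality exactly under the stated conditions. The problem is a feasible finite-dimensional concave program with linear constraints. Hence the multipliers of the equations $L_k=L_{k-1}+H_k-T_k$ attain equality. They are positive because $\varphi(\gamma,p)=\infty$ for $p\le0$. Replacing $p_k$ by $\min\{p_k,P\}$ leaves $\varphi$ unchanged and does not increase $\delta_k^+$, so it preserves equality.

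For part~2, apply the same argument to allocations $t_k(\gamma_k)$ under the mean constraints $0\le b_k\le A$. At the first slot where $\pb_k$ is smallest we have $b_{k-1}=0$. Hence $1/\pb_k-1/\epsilon\le d_k\le e_k\le1$ there.
\end{IEEEproof}

For $A=\infty$, the causal price is a supermartingale, and $1/\pb_k$ is a deterministic staircase. We will compare the two. From now on, $A=\infty$ if $B\ge K$, and $A=B-1$ otherwise.

For deterministic prices, the summation by parts above does not need causality. Thus $\Tf\le\mathcal D_A(\pb)+\bar U$, and
\begin{equation}\label{eq:gap}
\G\le\mathcal D_A(\pb)-\mathcal D_A(p)+\bar U .
\end{equation}
Since $\varphi\ge0$ and $\mathcal D_A(p)\le\Tb\le\sum_k(\E\ln(1+\gamma_k)+d_k)\le CK$, we also have
\begin{equation}\label{eq:U}
U+\bar U\le CK/A .
\end{equation}
Next, $\sum_k(e_k-d_k)\E(p_k-\pb_k)=\sum_kb_k(\bar\delta_k-\E\delta_k)\ge A(\bar U-U)$. Therefore
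\begin{equation}\label{eq:Ek}
\begin{gathered}
\mathcal D_A(\pb)-\mathcal D_A(p)\le\sum_k\mathcal E_k,\\
\mathcal E_k\triangleq-\Cov(H_k,p_k)+\E[\varphi(\gamma_k,\pb_k)-\varphi(\gamma_k,p_k)]-d_k\E(p_k-\pb_k).
\end{gathered}
\end{equation}
Finally, put $r_k=p_k/\pb_k$ and $x_k=\pb_kt_k=[1-\pb_k/\gamma_k]^+\in[0,1]$. Convexity of $y\mapsto\ln(1+\gamma te^{-y})$ gives the bound $I(\gamma_k,t_k/r_k)\ge I(\gamma_k,t_k)-x_k\ln r_k$, which is used in \cite{PE}. Taking $T=t_k/r_k$ in $\varphi(\gamma_k,p_k)$ yields
\begin{equation}\label{eq:scale}
\varphi(\gamma_k,\pb_k)-\varphi(\gamma_k,p_k)\le x_k\ln r_k\le x_kF(r_k).
\end{equation}

\subsection{Correlation of the Water Level with the SI}

A \emph{phase of level $\lambda$} is an interval $\I$ of slots on which $\pb_k$ is monotone and lies in $(\lambda/2,\lambda]$. For such a phase, set
\[
U_\I=\sum_{k\in\I}\E\delta_k^+,\qquad V=1+U_\I/\lambda,\qquad R=4P/\lambda>2 .
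\]

\begin{lemma}\label{lem:cov}
Let $\zeta_k\in[0,1]$ be a function of $(\gamma_k,H_k)$ with mean $z_k$. Put $Z=\sum_{\I}z_k$ and $Q=\sum_\I z_k\E\chi(r_k-1)$. For every $\eta>0$ there is $C=C(\Psi,\eta)$ such that
\begin{align}
\Big|\sum_{k\in\I}\Cov(\zeta_k,r_k)\Big|&\le\eta Q+C\big(V^{2/3}Z^{1/3}+VR\big),\label{eq:cov1}\\
\Big|\sum_{k\in\I}\Cov(\zeta_k,F(r_k))\Big|&\le\eta Q+C\big(V^{2/3}Z^{1/3}+V+\ln R\big).\label{eq:cov2}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:cov}. The idea is that a price with little upward drift cannot both stay near $\pb_k$ and keep reacting to new noise.

For the AWGN channel, $\varphi(\gamma,p)=\ln(\gamma/p)-1+p/\gamma$ on $(0,\gamma]$, and so
\begin{equation}\label{eq:awgnE}
\mathcal E_k=-\Cov(H_k,p_k)-\E h(r_k).
\end{equation}
Here $\gamma/(1+\gamma)\le\lambda\le2\gamma$, so $R$ is bounded. Apply \eqref{eq:cov1} with $\zeta_k=\pb_kH_k/\lambda$ and $\eta=1/(8\gamma)$, and use \eqref{eq:elem}. On every phase, with $C=C(\gamma,\Psi)$,
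\begin{equation}\label{eq:awgn}
\sum_{k\in\I}\mathcal E_k\le-\frac12\sum_{k\in\I}\E h(r_k)+C\big(V^{2/3}|\I|^{1/3}+V\big).
\end{equation}

\section{Causal versus Full Side Information: Infinite $B_{\max}$}\label{sec:inf}

\subsection{Throughput Gap}

With unlimited storage, $\Tf$ is the expected throughput of the staircase water-filling of \cite{HZ}. Our main result shows that causal SI nearly attains it.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ass} and $B\ge K$. Then $\G\le CK^{1/3}$.
\end{theorem}
\begin{IEEEproof}
Take $\epsilon=1/K$ and $P=K^{2/(3s)}$, so that \eqref{eq:clip} is at most $CK^{1/3}$. Here $U=\bar U=0$. By \eqref{eq:gap} and \eqref{eq:scale},
\begin{equation}\label{eq:m1}
\begin{aligned}
\G&\le\sum_k\E\big[x_kF(r_k)-\pb_kH_k(r_k-1)\big]\\
&=-S+\sum_k\Cov(x_k,F(r_k))-\sum_k\pb_k\Cov(H_k,r_k),
\end{aligned}
\end{equation}
where $S=\sum_k\pb_k\big(e_k\E(r_k-1)-d_k\E F(r_k)\big)$.

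We first bound $S$ from below. Consider one step of the staircase, that is, a maximal interval on which $\pb_k$ is constant. We have $b=0$ just before the step and at its last slot, and $r_k$ is a supermartingale on it. For increasing concave $\Theta$, summation by parts over the step gives
\[
\sum(e_k-d_k)\E\Theta(r_k)=\sum b_k\big(\E\Theta(r_k)-\E\Theta(r_{k+1})\big)\ge0 .
\]
The choice $\Theta=F$ shows that $S\ge\sum_k\pb_ke_k\E[r_k-1-F(r_k)]$. The choice $\Theta(r)=r-1$ gives the same bound with $d_k$ in place of $e_k$. Averaging the two and using \eqref{eq:elem},
\begin{equation}\label{eq:m2}
S\ge\frac18\sum_k\pb_k(e_k+d_k)\E\chi(r_k-1).
\end{equation}

For $\lambda$ a power of two, let $\I_\lambda=\{k:\lambda/2<\pb_k\le\lambda\}$. This is a phase with $V=1$, and there are $O(\ln K)$ non-empty ones. Each is a union of steps, so
\[
Z_\lambda\triangleq\sum_{\I_\lambda}\pb_kd_k=\sum_{\I_\lambda}\pb_ke_k .
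\]
The second expression gives $Z_\lambda\le K\lambda$. For $\lambda\ge2$, the first gives $Z_\lambda\le K(2\Gamma/\lambda)^s$, because $\pb_kd_k=\E x_k\le\Pr(\gamma_k>\lambda/2)$.

On each phase, apply \eqref{eq:cov2} with $\zeta_k=x_k$, and apply $\lambda$ times \eqref{eq:cov1} with $\zeta_k=\pb_kH_k/\lambda$. With $\eta=1/8$, the terms containing $Q$ are cancelled by \eqref{eq:m2}. Since $\lambda R=4P$ and $\ln R\le C\ln K$, we obtain
\begin{align*}
\G&\le C\sum_\lambda(1+\lambda^{2/3})Z_\lambda^{1/3}+C(P+\ln K)\ln K\\
&\le CK^{1/3}\Big(\sum_{\lambda\le1}\lambda^{1/3}+\sum_{\lambda\ge2}\lambda^{(2-s)/3}\Big)+C(P+\ln K)\ln K .
\end{align*}
As $s>2$, both geometric series converge and the last term is at most $CK^{1/3}$.
\end{IEEEproof}

The individual rates are also close to those of the staircase.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, let $T^{\rm f}$ be the staircase allocation, and let $T$ be any causal policy within one nat of $\Tc$. Then
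\[
\frac1K\sum_k\E\big|I(\gamma_k,T_k)-I(\gamma_k,T_k^{\rm f})\big|\le CK^{-1/3}.
\]
\end{corollary}
\begin{IEEEproof}
Let $\rho_k=I(\gamma_k,T_k)-I(\gamma_k,T^{\rm f}_k)$. For each realization, the first-order optimality condition of $T^{\rm f}$ in the direction $T-T^{\rm f}$ reads $\sum_k(e^{\rho_k}-1)\le0$. Since $e^\rho-1-\rho\ge\chi(\rho)/2$, we get $\frac12\sum_k\E\chi(\rho_k)\le-\sum_k\E\rho_k\le\G+1$. Jensen's inequality for $\chi$ completes the proof.
\end{IEEEproof}

\begin{remark}\label{rem:mom}
Theorem~\ref{thm:main} is false for $0<s<2$. Let $K$ be even and $P=K^{1/(s+1)}$. Let the $\gamma_k$ be i.i.d., equal to $P$ with probability $P/K$ and to $0$ otherwise, so that $\E\gamma_k^s=1$. Let $H_1=1$, let $H_{K/2+1}\in\{0,1\}$ be an independent fair coin, and let all other harvests vanish.

With full SI, spread the energy evenly over the usable slots, treating the two halves separately if the coin shows $1$. This yields $\frac P4(\ln4+\ln9-o(1))$. If a causal policy spends $a\in[0,1]$ on average in the first half, Jensen's inequality bounds its throughput by
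\[
\tfrac P4\big[\ln\big((1+2a)(3-2a)\big)+\ln\big((1+2a)(5-2a)\big)\big].
\]
The two logarithms reach their maxima $\ln4$ and $\ln9$ at different values of $a$. So $\G$ is at least of order $K^{1/(s+1)}$.
\end{remark}

\subsection{Exact Constant for the AWGN Channel}

Let $-a_1=-2.338107\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$, and let $W$ be a two-sided standard Brownian motion. Define
\[
\cc=2^{-1/3}a_1=1.85575\ldots,\qquad \cf=\E\max_{t\in\mathbb R}\big(W(t)-t^2/2\big)=0.99619\ldots .
\]
The value of $\cf$ is taken from \cite[Section~2]{JLM}.

\begin{theorem}\label{thm:exact}
Consider the AWGN channel with $B=\infty$. Let the $H_k\in[0,1]$ be independent, with mean $m(k/K)$ and variance $\sigma^2(k/K)$. Assume that $m\in C^2[0,1]$, $\sigma\in C^1[0,1]$, $m'>0$ and $\sigma>0$. Put
\[
\kappa(t)=\Big(\frac{\gamma}{1+\gamma m(t)}\Big)^2,\qquad J=\int_0^1\kappa(t)\,\sigma(t)^{4/3}\,m'(t)^{2/3}\,dt .
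\]
Then, with $\Tb=\sum_kI(\gamma,m(k/K))$, as $K\to\infty$,
\[
\Tb-\Tf\sim\cf JK^{1/3},\qquad \Tb-\Tc\sim\cc JK^{1/3}.
\]
Hence $\G\sim(\cc-\cf)JK^{1/3}$, where $\cc-\cf=0.8595\ldots$.
\end{theorem}

The proof is in Appendix~\ref{app:exact}. As an example, take
\begin{equation}\label{eq:ramp}
H_k=\tfrac13(1+k/K)\pm\tfrac13
\end{equation}
with independent fair signs. For $\gamma=1$ we get $J=1/20$. Thus the order in Theorem~\ref{thm:main} cannot be improved, even without fading or memory.

\section{Causal versus Full Side Information: Finite $B_{\max}$}\label{sec:fin}

With a finite battery the water level can also fall, so a new staircase can begin about every $B$ slots. This suggests a gap of order $(K/B)B^{1/3}$. That order is correct for the AWGN channel, but it fails under fading.

\begin{theorem}\label{thm:fin}
Assume \eqref{eq:ass} and $2\le B<K$. Then $\G\le CK/B^{1/2}$. For the AWGN channel, $\G\le CK/B^{2/3}$, with $C=C(\gamma,\Psi)$.
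\end{theorem}

\begin{theorem}\label{thm:low}
Both bounds are tight, already for independent states.
\begin{enumerate}
\item For each $\gamma>0$ there are $c,B_*>0$ such that, whenever $B_*\le B<K$, some independent harvests in $[0,1]$ give $\G\ge cK/B^{2/3}$ on the AWGN channel.
\item For each $\alpha\in(0,1)$ there are $c,B_*>0$ such that, whenever $B_*\le B\le(1-\alpha)K$, some independent harvests in $[0,1]$ and deterministic SNRs in $[0,1]$ give $\G\ge cK/B^{1/2}$.
\end{enumerate}
\end{theorem}

The proofs are in Appendices~\ref{app:fin} and~\ref{app:low}. The larger loss in part~2 arises when energy arrives during a channel outage. The transmitter must then decide how much room to leave in the battery before it knows how much will arrive.

\section{Conclusion}\label{sec:con}

We showed that the throughput of staircase water-filling can be attained with causal SI up to $\Theta(K^{1/3})$ nats, in any time-varying environment satisfying \eqref{eq:ass}. We found the exact constant for smoothly increasing harvests, and the worst-case orders for finite batteries. The upper bounds concern the optimal causal policy, which is obtained by dynamic programming; we do not give a closed form for it. We also leave open the borderline moment $s=2$, the range $K-o(K)\le B<K$ under fading, and the best constant over all harvest profiles.

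\appendices

\section{Proof of Lemma~\ref{lem:cov}}\label{app:cov}

For convex $f$, write $D_f(r,r')=f(r)-f(r')-f'(r')(r-r')$. We need an auxiliary lemma.

\begin{lemma}\label{lem:aux}
Let $q_k\in(\lambda/2,\lambda]$ be deterministic and monotone on an interval $\I$. Put $r_k=p_k/q_k$ and $R=4P/\lambda$. On $[0,R]$, let $f$ be convex, non-increasing and $C^1$, let $w\ge0$ be convex, and let $\Theta$ satisfy
\begin{equation}\label{eq:pt}
|\Theta(r)-\Theta(r')|\le D_f(r,r')+w(r')\quad\text{for all }r,r'.
\end{equation}
Then, for $\zeta_k,z_k$ as in Lemma~\ref{lem:cov} and $\Lambda=f(0)-f(R)+|f'(0)|U_\I/\lambda$,
\[
\Big|\sum_{k\in\I}\Cov(\zeta_k,\Theta(r_k))\Big|\le C(\Psi)\Big(\Lambda+\sum_{k\in\I}z_k\E w(r_k)\Big).
\]
\end{lemma}
\begin{IEEEproof}
Put $r_{k,n}=\E[r_k|\F_{k-n}]$ and $D_{k,n}=D_f(r_k,r_{k,n})$, so that $\E D_{k,n}=\E[f(r_k)-f(r_{k,n})]$. We have
\[
\E[p_k|\F_{k-n}]\le p_{k-n}+\E\Big[\sum_{j=k-n}^{k-1}\delta_j^+\Big|\F_{k-n}\Big].
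\]
Convexity also gives $r|f'(r)|\le f(0)-f(R)$. Hence, if $k-n$ and $k$ both lie in $\I$,
\[
\E f(r_{k,n})\ge\E f(r_{k-n})-\big(f(0)-f(R)\big)\Big|\ln\frac{q_k}{q_{k-n}}\Big|-\frac{2|f'(0)|}\lambda\sum_{j=k-n}^{k-1}\E\delta_j^+ .
\]
On each residue class modulo $n$ the values of $f$ telescope, and the logarithms sum to at most $\ln2$. Therefore
\begin{equation}\label{eq:energy}
\sum_{k\in\I}\E D_{k,n}\le2n\Lambda .
\end{equation}

Put $\Theta_k=\Theta(r_k)$ and $\Theta_{k,n}=\E[\Theta_k|\F_{k-n}]$. By \eqref{eq:pt},
\[
|\Theta_k-\Theta_{k,n}|\le D_{k,n}+\E[D_{k,n}|\F_{k-n}]+2w(r_{k,n}).
\]
By Jensen's inequality, $\E w(r_{k,n})\le\E w(r_k)$. Since $\Theta_{k,n}=\E\Theta_k$ for $n\ge k$,
\[
\Cov(\zeta_k,\Theta_k)=\E[\zeta_k(\Theta_k-\Theta_{k,1})]+\sum_{n=1,2,4,\dots}\E\big[(\E[\zeta_k|\F_{k-n}]-z_k)(\Theta_{k,n}-\Theta_{k,2n})\big].
\]
In absolute value, the first term is at most $2\E D_{k,1}+2(1+\psi(1))z_k\E w(r_k)$. The term with index $n$ is at most
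\[
\psi(n)z_k\E|\Theta_k-\Theta_{k,2n}|\le2\psi(n)\big(\E D_{k,2n}+z_k\E w(r_k)\big).
\]
Sum over $k$, and use \eqref{eq:energy} and $\sum_{n=1,2,4,\dots}n\psi(n)\le2\Psi$.
\end{IEEEproof}

We verify \eqref{eq:pt} through the following fact. Suppose that $f_0''=1/v$, and that $v\le v_*$ within distance $\ell$ of $r'$. Then
\begin{equation}\label{eq:jump}
|r-r'|\le\ell+(2v_*/\ell)\,D_{f_0}(r,r').
\end{equation}
Indeed, $D_{f_0}(\cdot,r')$ is convex, vanishes at $r'$, and is at least $\ell^2/(2v_*)$ at distance $\ell$. Below we normalize $f_0'(R)=0$, so that
\[
|f_0'(0)|=\int_0^R\frac{dr}{v(r)},\qquad f_0(0)-f_0(R)=\int_0^R\frac{r\,dr}{v(r)} .
\]

We now prove Lemma~\ref{lem:cov}, taking $q=\pb$. Assume $Z>0$, let $a\ge2$, and put $\theta=\min\{1,(V/Z)^{1/3}\}$. Then
\[
V/\theta+\theta^2Z\le2V^{2/3}Z^{1/3}+2V .
\]

For \eqref{eq:cov1}, take $v(r)=\theta^2+\chi(r-1)$ and $\ell=v(r')/a$. Since $\chi(y+u)\le2\chi(y)+2|u|$, we may take $v_*=4v(r')$. So \eqref{eq:pt} holds for $\Theta(r)=r$, with $f=8af_0$ and $w=v/a$. The two integrals are $O(1/\theta+R)$. Lemma~\ref{lem:aux} gives the bound
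\[
Ca(V/\theta+VR)+C(\theta^2Z+Q)/a .
\]
Choosing $a$ large proves \eqref{eq:cov1}.

For \eqref{eq:cov2}, take $v(r)=\theta^2+(r-1)^2$ and $\ell=v(r')/(a(1+r'))$. As $v(r)\le2(1+r)^2$, we have $\ell\le\sqrt{v(r')}$, and again $v_*=4v(r')$ is allowed. Also $F'(r)=2/(1+r)$ and $|F''|\le4f_0''$. Thus
\[
|F(r)-F(r')|\le\frac{2|r-r'|}{1+r'}+4D_{f_0}(r,r')\le\frac4a\big(\theta^2+\chi(r'-1)\big)+18aD_{f_0}(r,r').
\]
The two integrals are now $O(1/\theta)$ and $O(1/\theta+\ln R)$. Lemma~\ref{lem:aux} gives the bound
\[
Ca(V/\theta+\ln R)+C(\theta^2Z+Q)/a ,
\]
which proves \eqref{eq:cov2}.

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

Constants here may depend on $\gamma,m,\sigma$. A subscript $k$ on $\kappa,\sigma,m'$ denotes the value at $k/K$. Since $e_k=m(k/K)$ is increasing, the mean staircase is $t_k=e_k$, with $\pb_k=\gamma/(1+\gamma e_k)=\sqrt{\kappa_k}$. Put $\xi_k=H_k-e_k$, $g_k=\pb_k-\pb_{k+1}$, and
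\[
w_k=\Big(\frac{\sigma_k^4K}{m_k'}\Big)^{1/3},\qquad\theta_k=\frac{\kappa_k\sigma_k^2}{w_k},\qquad\omega_k=\frac{\theta_k^2}{\kappa_k}.
\]
Then $\sum_k\omega_k\sim JK^{1/3}$, and $g_{k-1}w_k=\omega_k(1+O(1/K))$ for $2\le k\le K$.

\subsection{Full SI}

By \cite[Theorem~3 and Corollary~3]{HZ}, the optimal $T_k^{\rm f}$ is non-decreasing, and the battery is empty before each increase and at the end. Hence $T^{\rm f}_k\le1$, and for $c\ge0$,
\[
\sum_k(T_k^{\rm f}-c)^+=\max_{0\le j\le K}\sum_{k>j}(H_k-c).
\]
Indeed, $\sum_{k>j}H_k\le\sum_{k>j}T_k^{\rm f}$ for all $j$, with equality when $j$ is the number of slots with $T^{\rm f}_k\le c$. For $T\le1$ we have $I(\gamma,T)=\gamma T-\int_0^1\frac{\gamma^2}{(1+\gamma c)^2}(T-c)^+dc$. Therefore
\[
\Tb-\Tf=\int_0^1\frac{\gamma^2M_K(c)}{(1+\gamma c)^2}\,dc,\qquad
M_K(c)=\E\max_j\sum_{k>j}(H_k-c)-\sum_k(e_k-c)^+ .
\]
Let $j_c$ be the number of slots with $e_k\le c$, and write $j=j_c+i$. Then $M_K(c)=\E\max_i(S_i-q_i)$. Here $S$ is a two-sided walk with independent steps $\pm\xi_k$, and $q_i$ is the sum of $|e_k-c|$ over the $|i|$ slots between $j_c$ and $j$. Note that $q_i\ge|i|(|i|-1)\min m'/(2K)$.

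By $(x-q)^+\le x^2/(4q)$ and Doob's inequality, the indices $n\le|i|\le2n$ contribute $O(K/n)$ for $n\ge2$. So the indices $|i|\ge aK^{2/3}$ contribute $O(K^{1/3}/a)$. On the remaining indices, $K^{-1/3}\max|S_i|$ is bounded in $L^2$. In particular, $M_K(c)=O(K^{1/3})$ uniformly in $c$.

If $c=m(t)$ with $0<t<1$, Donsker's theorem on this window, followed by $a\to\infty$, gives
\[
K^{-1/3}M_K(c)\to\E\max_u\big(\sigma(t)W(u)-m'(t)u^2/2\big)=\cf\big(\sigma(t)^4/m'(t)\big)^{1/3}.
\]
If $c\notin[m(0),m(1)]$, then $q_i$ grows linearly in $|i|$ and the limit is $0$. Dominated convergence and the substitution $c=m(t)$ give $\Tb-\Tf\sim\cf JK^{1/3}$.

\subsection{Causal SI: Lower Bound on the Loss}

We first record an identity. Let the SNRs be deterministic. Let $c_k$ maximize $I(\gamma_k,c)-\pi_kc$ over $c\ge0$, for deterministic prices $\pi_k$ with $\pi_{K+1}=0$. Put $b_k=\sum_{i\le k}(e_i-c_i)$. For every allocation, summation by parts gives
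\begin{equation}\label{eq:id}
\sum_kI(\gamma_k,c_k)-\E\sum_kI(\gamma_k,T_k)=\sum_k\E\big[\beta_k+(\pi_k-\pi_{k+1})(L_k-b_k)\big],
\end{equation}
where $\beta_k=I(\gamma_k,c_k)-I(\gamma_k,T_k)+\pi_k(T_k-c_k)\ge0$.

Here we take $c_k=e_k$ and $\pi=\pb$, so $b_k=0$ and $\beta_k=h(1+\pb_k(T_k-e_k))$. We show that every causal policy with $L_k\ge0$ satisfies
\begin{equation}\label{eq:lb}
\sum_{k=1}^K\E[\beta_k+g_kL_k]\ge(\cc-o(1))JK^{1/3}.
\end{equation}
The proof allows any initial charge independent of the harvests, and any positive constant in place of $g_K$.

The function $Y(x)=\mathrm{Ai}(2^{1/3}x-a_1)$ is positive on $(0,\infty)$ and solves $-Y''/2+xY=\cc Y$. Put $u=Y'/Y$ and
\[
N=-u'=u^2+2(\cc-x).
\]
The expansion $\mathrm{Ai}'(z)/\mathrm{Ai}(z)=-\sqrt z-1/(4z)+O(z^{-5/2})$ \cite[Section~10.4]{AS} shows that $u<0$ and $N>0$ for large $x$, and that $N\to0$. Since $N'=-2uN-2$ is negative at any zero of $N$, we have $N>0$ on $(0,\infty)$.

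Fix a small $\eta>0$, and choose $x_0$ such that $u<0$ and $N\le2\eta$ on $[x_0,\infty)$. Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[0,x_0]$ and supported in $[-\eta/2,x_0+1]$. Define $\Phi$ by
\[
\Phi(0)=0,\qquad\Phi'(0)=-u(\eta),\qquad\Phi''(x)=\vartheta(x)N(x+\eta).
\]
Then $\Phi$ is convex, bounded below on $[0,\infty)$, and has three bounded derivatives. Moreover,
\begin{equation}\label{eq:hjb}
x-\tfrac12\Phi'(x)^2+\tfrac12\Phi''(x)\ge\cc-2\eta\qquad(x\ge0).
\end{equation}
On $[0,x_0]$ the left side equals $\cc-\eta$. Beyond $x_0$, use $0\le\Phi'(x)\le-u(x+\eta)$.

Let $\Phi_k(x)=\kappa_k\sigma_k^2\Phi(x/w_k)$. Its $j$th derivative is $O(K^{-j/3})$ for $j=1,2,3$, and $|\Phi_k(x)-\Phi_{k-1}(x)|=O(K^{-4/3})|x|$. For small $a$,
\[
\min_y\{h(1+\pb_ky)-ay\}=a/\pb_k+\ln(1-a/\pb_k)=-a^2/(2\kappa_k)+O(|a|^3).
\]
Since $L_k=L_{k-1}+\xi_k-(T_k-e_k)$, convexity of $\Phi_k$ gives
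\[
\beta_k+\Phi_k(L_k)\ge\Phi_k(L_{k-1}+\xi_k)-\frac{\Phi_k'(L_{k-1}+\xi_k)^2}{2\kappa_k}-O(1/K).
\]
Expand in $\xi_k$, which is independent of $L_{k-1}$, and apply \eqref{eq:hjb} at $L_{k-1}/w_k$. For $k\ge2$ this yields
\[
\E\big[\beta_k+(1+O(K^{-1/3}))g_{k-1}L_{k-1}+\Phi_k(L_k)-\Phi_{k-1}(L_{k-1})\big]\ge(\cc-2\eta)\omega_k-O(1/K).
\]
Sum over $k$, using $\Phi_1(L_1)\ge-O(1)$ and $\Phi_K(L_K)\le O(K^{-1/3})g_KL_K$. Letting $\eta\to0$ proves \eqref{eq:lb}.

\subsection{Causal SI: Upper Bound on the Loss}

Round the harvests down to a grid of mesh $K^{-3}$. This changes their means and variances by $O(K^{-3})$, which affects none of the estimates below. Take $p$ from Lemma~\ref{lem:kkt}, and put $y_k=p_k-\pb_k$ and $\hat y_k=\E[y_k|\F_{k-1}]$. By \eqref{eq:Ek}, $0\le\Tb-\Tc\le\sum_k\mathcal E_k$.

Every interval of slots splits into $O(1)$ phases with $V=1$. Also $h(r_k)\ge y_k^2/(2\gamma^2)$, because $p_k,\pb_k\le\gamma$. So \eqref{eq:awgn} gives $\sum_k\E y_k^2=O(K^{1/3})$. Fix $\delta\in(0,1/3)$. There are then $k_1\le\delta K$ and $k_2\ge(1-\delta)K$ with $\E|y_{k_i}|=O_\delta(K^{-1/3})$. By \eqref{eq:awgn} again, the slots outside $(k_1,k_2]$ contribute $O((\delta K)^{1/3}+1)$ to $\sum_k\mathcal E_k$.

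Now let $Y>0$ be the first Dirichlet eigenfunction of $-\frac12\frac{d^2}{dx^2}+x$ on $(0,x_1)$, with eigenvalue $c_1$. By the variational principle, $c_1\to\cc$ as $x_1\to\infty$. Put $u=Y'/Y$. The function $N=-u'=u^2+2(c_1-x)$ tends to $\infty$ at both ends and has a negative derivative at any zero, so it is positive. Thus $u$ has a decreasing inverse $X:\mathbb R\to(0,x_1)$. As a function of $u$,
\[
N=-1/X'(u)=u^2+2(c_1-X(u)).
\]
Hence $N$ is comparable to $1+u^2$. Since $dN/du=2u+2/N$, the function $\sqrt N$ is Lipschitz in $u$.

Fix $\eta\in(0,1)$ and let $M=\ln K$. Constants may now also depend on $x_1,\eta,\delta$. Define
\[
f_k(y)=-(1+\eta)^2\kappa_k\sigma_k^2\int_0^{y/\theta_k}X(u)\,du+\frac M2(\gamma-y)^2 .
\]
This function is convex, and it is decreasing for $y\le\gamma$. We have $(f_k'')^{-1/2}=\mu/\sqrt{1+M\mu^2}$, where
\[
\mu(y)=\frac{\theta_k\sqrt{N(y/\theta_k)}}{(1+\eta)\sqrt{\kappa_k}\,\sigma_k}.
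\]
So $(f_k'')^{-1/2}$ is $O(1)$-Lipschitz and at most $M^{-1/2}$. For large $K$, it follows that $f_k''\ge f_k''(\hat y)/(1+\eta)$ within distance $2/f_k''(\hat y)$ of any point $\hat y$. For $|\xi|\le1$, the concave function $y\mapsto-\xi(y-\hat y)-D_{f_k}(y,\hat y)$ attains its maximum in that range. Hence
\[
-\xi(y-\hat y)\le D_{f_k}(y,\hat y)+\frac{(1+\eta)\xi^2}{2f_k''(\hat y)}\quad\text{for all }y.
\]
Since $\Cov(H_k,p_k)=\E[\xi_k(y_k-\hat y_k)]$, \eqref{eq:awgnE} and Jensen's inequality give
\begin{equation}\label{eq:u1}
\mathcal E_k\le\E\Big[f_k(y_k)-f_k(\hat y_k)+\frac{(1+\eta)\sigma_k^2}{2f_k''(\hat y_k)}-h(1+\hat y_k/\pb_k)\Big].
\end{equation}

Write $X_k=X(\hat y_k/\theta_k)$. Because $p$ is a supermartingale, $\hat y_k-g_{k-1}\le y_{k-1}$. As $f_k''=O(K^{2/3})$, we obtain
\[
f_k(y_{k-1})-f_k(\hat y_k)\le f_k(\hat y_k-g_{k-1})-f_k(\hat y_k)\le(1+\eta)^2\omega_kX_k+O(M/K).
\]
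Furthermore,
\[
\frac{(1+\eta)\sigma_k^2}{2f_k''(\hat y_k)}\le\min\Big\{\frac{\hat y_k^2/(2\kappa_k)+\omega_k(c_1-X_k)}{1+\eta},\ \frac1M\Big\}.
\]
Choose $y_*>0$ so that $h(1+y/\pb_k)\ge y^2/(2\kappa_k(1+\eta))$ for $|y|\le y_*$ and all $k$. If $|\hat y_k|\le y_*$, use the first entry of the minimum. Otherwise use the second, and note that $h\ge y_*^2/(2\gamma^2)$ exceeds $1/M+4\omega_kx_1$ for large $K$. In both cases, \eqref{eq:u1} yields
\[
\mathcal E_k\le\E[f_k(y_k)-f_k(y_{k-1})]+(c_1+4\eta x_1)\omega_k+O(M/K).
\]

For $|y|\le\gamma$ we have $|f_k(y)|=O(K^{1/3}|y|+M)$ and $|f_k(y)-f_{k-1}(y)|=O(K^{-2/3}|y|)$. By the choice of $k_1,k_2$ and the bound $\sum_k\E|y_k|=O(K^{2/3})$, the terms containing $f_k$ sum to $O(M)$ over $(k_1,k_2]$. Thus
\[
\limsup_{K\to\infty}K^{-1/3}(\Tb-\Tc)\le(c_1+4\eta x_1)J+C\delta^{1/3},
\]
where $C$ depends only on $\gamma$. Let $\delta,\eta\to0$, and then $x_1\to\infty$.

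\section{Proof of Theorem~\ref{thm:fin}}\label{app:fin}

Here $A=B-1$, and $U+\bar U\le CK/B$ by \eqref{eq:U}. By \eqref{eq:gap} and \eqref{eq:Ek}, it suffices to bound $\sum_k\mathcal E_k$.

Cut the horizon into $O(K/B)$ windows of at most $A$ slots. The sequence $\pb$ falls only when $b_k=0$ and rises only when $b_k=A$, while $b_k$ grows by at most $1$ per slot. So in each window $\pb$ is first non-decreasing and then non-increasing. Each window thus splits into at most two phases for each power of two $\lambda$.

For the AWGN channel there are $O(K/B)$ phases in all, and their values of $V$ sum to $O(K/B)$. By \eqref{eq:awgn} and H\"older's inequality,
\[
\sum_k\mathcal E_k\le C(K/B)^{2/3}K^{1/3}+CK/B\le CK/B^{2/3}.
\]

In the general case, take $\epsilon=B^{-1/2}$ and $P=B^{1/4}$, so that \eqref{eq:clip} is at most $CK/B^{1/2}$. By \eqref{eq:scale} and \eqref{eq:elem},
\[
\mathcal E_k\le-\Cov(H_k,p_k)+\Big(\Cov(x_k,F(r_k))-\tfrac14\E x_k\,\E\chi(r_k-1)\Big).
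\]

\emph{The fading term.} Apply \eqref{eq:cov2} with $\eta=1/4$ on each phase. There are $O((K/B)\ln B)$ phases. Each has $1/\lambda\le2B^{1/2}$, $\ln R\le C\ln B$ and $Z\le\min\{B,\lambda d_\I\}$, where $d_\I=\sum_\I d_k$. The terms in parentheses therefore sum to at most
\[
C\frac KB(B^{1/3}+\ln B)\ln B+CB^{1/6}\sum_\I U_\I^{2/3}d_\I^{1/3}+CB^{1/2}U .
\]
Since $\sum_\I d_\I\le K$, H\"older's inequality bounds this by $CK/B^{1/2}$.

\emph{The harvest term.} We use Lemma~\ref{lem:aux} on the whole horizon, with $q_k=\lambda=1$, $R=4P$ and $\zeta_k=H_k$. Put
\[
v(p)=(1+p)^3,\qquad f_0(p)=\frac1{2(1+p)},\qquad\Sigma=\sum_ke_k\E v(p_k).
\]
For $a\ge(1+R)^2$, take $\ell=v(p')/a\le1+p'$ and $v_*=8v(p')$ in \eqref{eq:jump}. This gives
\begin{equation}\label{eq:cube}
|p-p'|\le v(p')/a+16aD_{f_0}(p,p').
\end{equation}
With $a=(1+R)^2$, which is of order $B^{1/2}$, Lemma~\ref{lem:aux} yields
\[
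\Big|\sum_k\Cov(H_k,p_k)\Big|\le CB^{1/2}(1+U)+C\Sigma/B^{1/2}.
\]
It remains to show that $\Sigma\le CK$.

We have $|v(p)-v(p')|\le3(1+R)^2|p-p'|$. Use \eqref{eq:cube} with $a$ a large constant multiple of $(1+R)^2$. Lemma~\ref{lem:aux} with $\Theta=v$ then gives
\[
\Big|\Sigma-\sum_k\E[H_kv(p_k)]\Big|\le\Sigma/2+CB(1+U)\le\Sigma/2+CK .
\]
For the optimal causal policy of $\mathsf P(A)$, $L_k>0$ implies $\delta_k\ge0$. By Jensen's inequality,
\[
\sum_k\E[p_k^3(H_k-T_k)]=\sum_k\E\big[L_k\big(p_k^3-\E[p_{k+1}^3|\F_k]\big)\big]\le0 .
\]
Finally, $p_k^3T_k\le\gamma_k^2$, since $T_k\le1/p_k$ and $T_k>0$ only if $p_k<\gamma_k$. So $\sum_k\E[H_kp_k^3]\le CK$, and hence $\Sigma\le CK$.

\section{Proof of Theorem~\ref{thm:low}}\label{app:low}

Let $n=\lfloor B\rfloor-1$. Each construction repeats a fixed period independently, as often as it fits. Any spare slots are placed first, with no harvest, and can be ignored. We regard causal policies as policies for $\mathsf P(B)$ and apply \eqref{eq:id}. The full-SI allocations keep $L_k\le n$, so they satisfy \eqref{eq:batt}.

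\emph{Part 1.} A period has three parts:
\begin{itemize}
\item a ramp of $n$ slots, distributed as \eqref{eq:ramp} with $n$ in place of $K$, and with $c_k=e_k$;
\item $4n$ slots with $H_k=1$ and $c_k=3/4$;
\item $4n$ slots with $H_k=0$ and $c_k=1/4$.
\end{itemize}
Take $\pi_k=\gamma/(1+\gamma c_k)$. The price falls only where $b_k=0$, and its fall at the end of each ramp is a positive constant. It rises once per period, where $b_k=n$. The corresponding term of \eqref{eq:id} is at least $-2\gamma$, since $L_k\le n+2$. By \eqref{eq:lb}, every causal policy loses at least $(\cc-o(1))Jn^{1/3}-2\gamma$ per period against $\sum_kI(\gamma,c_k)$.

With full SI, use the staircase on each ramp and $c_k$ elsewhere. By Theorem~\ref{thm:exact}, this loses $(\cf+o(1))Jn^{1/3}$ per period. Since $\cc>\cf$, the claim follows for $K\ge9n$. For $K<9n$, a single ramp in the last $n$ slots suffices.

\emph{Part 2.} Let $n'=\lfloor\alpha n/2\rfloor$, $\pi_+=n'/(n+n')$ and $a=\pi_+/2$. A period has length $n+2n'\le K$, and consists of:
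\begin{itemize}
\item $n$ slots with SNR $a$, $H_k=1$ and $c_k=n'/(2n)$;
\item $n'$ slots with SNR $0$, independent fair coins $H_k\in\{0,1\}$ with sum $N$, and $c_k=0$;
\item $n'$ slots with SNR $1$, $H_k=0$ and $c_k=n/n'$.
\end{itemize}
The price is $\pi_-=a/(1+an'/(2n))$ in the first two parts and $\pi_+$ in the third. Both $\pi_-$ and $\pi_+-\pi_-$ are at least $\pi_+/4$, which is bounded below in terms of $\alpha$. We have $b_k=n$ where the price rises and $b_k=0$ where it falls.

With full SI, spend $N/n$ per slot in the first part and $c_k$ elsewhere. By Taylor's theorem, the expected loss per period is at most $\frac12na^2\,\mathrm{Var}(N/n)\le1$.

For a causal policy, let $L'$ and $L''$ be the charges before and after the second part, and let $T'$ be the energy spent in it. In that part $\beta_k=\pi_-T_k$. Also $L''=L'+N-T'\le B$. By \eqref{eq:id}, the loss per period is at least
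\[
\E\big[\pi_-T'+(\pi_+-\pi_-)(B-L'')\big]-2\ \ge\ \frac{\pi_+}4\,\E|B-L'-N|-2 .
\]
The binomial variable $N$ is independent of $L'$, so the last expectation is at least a constant times $\sqrt{n'}$. The number of periods is at least a constant times $K/B$, which completes the proof.

\end{document}
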